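\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\FF{\mathcal{F}}
\def\e{\varepsilon}
\def\ov{\overline}
\def\rat{\dashrightarrow}
\def\hh{\widehat{h}}
\def\ratquot{/\hskip-2.5pt/}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\bir}{bir}

\begin{document}

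\title{Rational quotients and nef divisors on ample subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a paper of Beltrametti, de Fernex and Lanteri compares,
under either of two conditions, a rational quotient of a projective manifold
with that of a submanifold with ample normal bundle. We give a short proof
under the first condition. Under the second the statement is false, and we
give counterexamples in every codimension. We then prove the second case when
the submanifold is ample in the sense of Ottem and its quotient map is a
morphism. The proof also yields Sommese's extension conjecture for
morphisms with uniruled fibers.
\end{abstract}

\maketitle

\section*{Introduction}

A fibration on a submanifold $Y$ of a complex projective manifold $X$ is
expected to come from $X$ when $Y$ is positively embedded and the fibers are
large. The model is Sommese's theorem that a morphism of relative dimension at
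least two extends from a smooth ample divisor \cite[Proposition~III]{Sommese}.
Beltrametti, de Fernex and Lanteri \cite{BdFL} studied the question in
arbitrary codimension for fibrations defined by rational curves.

The purpose of this paper is to simplify the proof of their main theorem.
This cannot be done at full strength, because \emph{one of its two cases is
false as stated}. We prove the first case in full, disprove the second, and
prove the second under stronger hypotheses.

The setting is as follows. The normal bundle of $Y$ is ample, the map
$N^1(X)\to N^1(Y)$ is surjective, and $V$ is a family of rational curves on
$X$ whose restriction $V_Y$ covers $Y$. (The precise conditions for reducible
$V$ are given in Section~\ref{s:quotients}.) According to
\cite[Theorems~3.1 and~3.6]{BdFL}, the rational quotients fit in a commutative
diagram
\begin{equation}\label{eq:diagram}
\begin{gathered}
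\xymatrix{
Y \ar@{-->}[d]_{\pi} \ar@{^{(}->}[r] & X \ar@{-->}[d]^{\phi} \\
Y\ratquot_{V_Y} \ar[r]^\delta & X\ratquot_V
}
\end{gathered}
\end{equation}
with $\delta$ surjective, and $\delta$ is generically finite if either
\begin{enumerate}
\item[(a)] $V$ is unsplit, or
\item[(b)] $\codim_XY<\dim Y-\dim Y\ratquot_{V_Y}$.
\end{enumerate}
Our first result contains case~(a) (see Proposition~\ref{prop:delta} and
Theorem~\ref{thm:unsplit}).

\begin{theoremalpha}\label{thm:A}
In the above setting the diagram \eqref{eq:diagram} exists, with $\delta$
surjective. The map $\delta$ is generically finite if $V$ is unsplit or, more
generally, if the class of every component of every limit of $V$-curves lies
in the linear span of the classes of $V$-curves.
\end{theoremalpha}

The geometric ingredients are those of \cite{BdFL}. The proof is shorter
because it tests a single divisor on curves, and so needs neither the theory of
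numerically covering families nor a study of the Picard groups of the fibers.

Next we show that (b) does not suffice (see Theorem~\ref{thm:example}).

\begin{theoremalpha}\label{thm:B}
Let $m>r\ge1$ and $k\ge1$. There is a projective manifold $X$ containing
$Y=\P^m\times\P^k$ in codimension $r$, with ample normal bundle and
$\Pic(X)\cong\Pic(Y)$, and an irreducible family $V$ on $X$ such that $\pi$ is
the projection $Y\to\P^k$ and $X\ratquot_V$ is a point. Moreover, $\pi$ does
not extend to a morphism $X\to\P^k$.
\end{theoremalpha}

This contradicts \cite[Theorem~3.6(b)]{BdFL}. For $k=1$ it also contradicts
the extension theorem for projective bundles over curves
\cite[Theorem~5.8(a)]{BdFL}, whose statement involves no rational quotients.

In these examples the obstruction lies in the complement of $Y$, where the
normal bundle gives no control. It is therefore natural to ask that $Y$ be an
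ample subvariety in the sense of Ottem \cite{Ottem}, as is the case when $Y$ is
the zero scheme of a regular section of an ample vector bundle. We obtain the
following (see Theorem~\ref{thm:extension}).

\begin{theoremalpha}\label{thm:C}
Let $Y$ be a smooth ample subvariety of a projective manifold $X$, and let
$\pi\colon Y\to Z$ be a surjective morphism to a projective variety, with
$\codim_XY<\dim Y-\dim Z$.
\begin{enumerate}
\item If $\pi$ is the quotient map in \eqref{eq:diagram}, for some model $Z$
of $Y\ratquot_{V_Y}$, then $\delta$ is birational.
\item If a general point of $Y$ lies on a rational curve contracted by $\pi$,
then $\pi$ extends uniquely to a morphism $X\to Z$.
\end{enumerate}
\end{theoremalpha}

Part~(2) is the case of uniruled fibers of Sommese's extension conjecture
\cite{Sommese}, in the form given by de Fernex and Lau \cite{dFL1,dFL2}. The
closest earlier result is the main theorem of \cite{dFL2}, which treats
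rationally connected fibrations under restrictions on the singular fibers. Its
proof uses \cite[Theorem~3.6(b)]{BdFL} in the situation of part~(1), so part~(1)
supplies what is needed there. We do not know whether (b) suffices when $Y$ is
ample and $\pi$ is only a rational map.

Theorems~\ref{thm:A} and~\ref{thm:C} are proved in the same way. We extend to
$X$ the pull-back of an ample divisor under $\pi$, and check that the extension
has degree zero on every component of every limit of $V$-curves. In case~(a)
this is immediate. For Theorem~\ref{thm:C} we show that the extension is nef.
That is done in Section~\ref{s:nef}, which does not use rational curves.

\section{Notation and conventions}

The ground field is $\C$, and varieties are irreducible. A point is \emph{very
general} if it avoids a suitable countable union of proper closed subsets.
We write $N^1(X)$ and $N_1(X)$ for the real vector spaces of divisors and of
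curves modulo numerical equivalence. Line bundles are written additively, and
pull-backs are often omitted from the notation.

Throughout, $X$ is a smooth projective variety of dimension $n$, and
$Y\subset X$ is a smooth closed subvariety of codimension $r\ge1$ with normal
bundle $N$.

\begin{defi}
The subvariety $Y$ is \emph{ample} if $N$ is ample and
$H^b(X\setminus Y,\FF)=0$ for all $b\ge r$ and all coherent sheaves $\FF$.
\end{defi}

This is equivalent to Ottem's definition \cite[Theorem~5.4]{Ottem}. It is
stronger than the condition that goes by the same name in \cite{BdFL}, which
is only that $N$ be ample.

\section{Chains of rational curves}

We recall the definitions used in \cite[Section~2]{BdFL}. For the standard
facts on deformations of rational curves, see \cite[Chapter~II]{Kollar}.

\begin{defi}
A \emph{family} of rational curves on $X$ is a union $V=\bigcup V_\alpha$ of
irreducible components of $\Hom_{\bir}(\P^1,X)$. The images of its members
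are the \emph{$V$-curves}. The \emph{restriction} $V_Y$ is the union of the
components of $\Hom_{\bir}(\P^1,Y)$ that are contained in $V$.

Let $\ov V\subset\Chow_1(X)$ be the closure of the set of $V$-curves. The
family is \emph{unsplit} if it is irreducible and every cycle in $\ov V$ is a
$V$-curve. Two points are \emph{$\RC_V$-equivalent} if they are equal or are
joined by a connected finite union of cycles in $\ov V$.
\end{defi}

Each $\ov{V_\alpha}$ is projective, and the support of each of its cycles is a
connected union of rational curves. Quotients exist by the following theorem
of Campana and Koll\'ar--Miyaoka--Mori, in the form given in
\cite[IV.4.16--17]{Kollar}.

\begin{thm}\label{thm:quotient}
There are a dense open set $X^\circ\subset X$ and a proper surjective morphism
$X^\circ\to S^\circ$ with connected fibers whose very general fibers are
$\RC_V$-equivalence classes.
\end{thm}

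We write $X\ratquot_V$ for a normal projective model of $S^\circ$, and
$\phi\colon X\rat X\ratquot_V$ for the resulting map. By a fiber of $\phi$ we
mean a fiber of $X^\circ\to S^\circ$. Such a fiber is closed in $X$.

We need two lemmas. Both are known: see \cite[Lemmas~3.4 and~3.5]{BdFL} for
the first, and \cite[IV.3.13.3]{Kollar} or \cite[Lemma~1]{BCD} for the second.
We include the proofs.

\begin{lem}\label{lem:deform}
Assume that $N$ is ample. Let $g\colon\P^1\to Y$ be free and birational onto
its image. Then $g$ lies on a unique component $V$ of $\Hom_{\bir}(\P^1,X)$.
The $V_Y$-curves cover a dense open subset of $Y$, and a general point of $X$
lies on a $V$-curve meeting $Y$.
\end{lem}

\begin{proof}
The sequence $0\to g^*T_Y\to g^*T_X\to g^*N\to0$ shows that $g$ is free in
$X$. Thus $\Hom_{\bir}(\P^1,X)$ is smooth at $g$, and $V$ is unique. Hence
$V$ contains the component of $\Hom_{\bir}(\P^1,Y)$ through $g$, whose curves
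cover a dense open subset of $Y$.

Evaluation at $0$ is smooth at $g$. So $M=\{h\in V\mid h(0)\in Y\}$ is smooth
at $g$, and $T_gM$ consists of the sections of $g^*T_X$ that are tangent to $Y$
at $0$. This space contains $H^0(g^*T_Y)$, which generates $g^*T_Y$. Since
$H^1(g^*T_Y)=0$, it also maps onto the space of sections of $g^*N$ vanishing
at $0$, and these generate $g^*N$ at $\infty$ because $g^*N$ is ample.
Therefore evaluation at $\infty$ gives a map $M\to X$ that is smooth at $g$.
\end{proof}

\begin{lem}\label{lem:chains}
Let $D$ be a $\Q$-divisor on $X$ of degree zero on every component of every
cycle in $\ov V$. Then $D\cdot\Gamma=0$ for every irreducible curve $\Gamma$
contained in an $\RC_V$-equivalence class.
\end{lem}

\begin{proof}
Fix $x\in\Gamma$. Consider sequences $(h_i,c_i)_{1\le i\le\ell}$, where
$c_i\in\ov V$, the morphism $h_i\colon\P^1\to X$ has image in the support of
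$c_i$, and
$$
h_1(0)=x,\qquad h_{i+1}(0)=h_i(\infty),\qquad h_\ell(\infty)\in\Gamma.
$$
They are parameterized by countably many varieties, and every point of $\Gamma$
occurs as an end point $h_\ell(\infty)$. So there is a family of such
sequences, over an open subset of a smooth projective curve $T$, whose end
point moves. The points $h_i(\infty)$ define morphisms $x_i\colon T\to X$. Let
$x_0$ be the constant map with value $x$. As $x_\ell(T)=\Gamma$, it suffices to
show that $\deg x_{i-1}^*D=\deg x_i^*D$ for each $i$.

The family of cycles $c_i$ extends over $T$. On a blow-up $\Sigma$ of
$\P^1\times T$ the maps $h_i$ define a morphism $h\colon\Sigma\to X$, which
sends the fiber over each $t\in T$ into the support of $c_i(t)$. Hence $h^*D$
has degree zero on every component of every fiber. The strict transforms of
$\{0\}\times T$ and $\{\infty\}\times T$ are linearly equivalent modulo such
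components, so $h^*D$ has the same degree on both.
\end{proof}

\section{Comparison of rational quotients}\label{s:quotients}

In this section we prove Theorem~\ref{thm:A}. As in
\cite[Theorems~3.1 and~3.6]{BdFL}, we assume that $N$ is ample and that
$V=\bigcup V_\alpha$ is a nonempty family with a set of components $V_\beta$,
$\beta\in B$, such that
\begin{enumerate}
\item[(i)] the $V_\beta$-curves, $\beta\in B$, span the same convex cone in
$N_1(X)$ as the $V$-curves, and
\item[(ii)] for each $\beta\in B$, the $V_\beta$-curves contained in $Y$ cover
a dense subset of $Y$.
\end{enumerate}
A rational curve through a very general point of $Y$ is free
\cite[II.3.11]{Kollar}, so Lemma~\ref{lem:deform} applies to each $V_\beta$.
Let $\phi$ and $\pi$ be the quotient maps of $V$ and $V_Y$.

\begin{prop}\label{prop:delta}
For suitable models of the quotients there is a surjective morphism $\delta$
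making \eqref{eq:diagram} commute.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:deform}, a very general fiber of $\phi$ meets $Y$. So
$\phi|_Y$ is defined and dominant, and for very general $y\in Y$ the fiber of
$\phi$ through $y$ is the $\RC_V$-class of $y$. This contains the
$\RC_{V_Y}$-class of $y$, which is the fiber of $\pi$. Hence
$\phi|_Y=\delta\circ\pi$ for a dominant rational map $\delta$. Now replace
$Y\ratquot_{V_Y}$ by the normalization of the graph of $\delta$.
\end{proof}

\begin{thm}\label{thm:unsplit}
Assume in addition that $N^1(X)\to N^1(Y)$ is surjective, and that the class of
every component of every cycle in $\ov V$ lies in the linear span of the
classes of $V$-curves (for instance, that $V$ is unsplit). Then $\delta$ is
generically finite.
\end{thm}

\begin{proof}
Let $A$ be very ample on $Y\ratquot_{V_Y}$. As $\pi$ is defined in
codimension one, $\pi^*A$ is a divisor class on $Y$. Choose a $\Q$-divisor $D$
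on $X$ with $D|_Y\equiv\pi^*A$. Let $y\in Y$ be very general, and let
$F\subset G$ be the fibers of $\pi$ and $\phi$ through $y$. For an irreducible
curve $\Gamma\subset Y$ through $y$, we have
\begin{equation}\label{eq:test}
D\cdot\Gamma=0\quad\Longleftrightarrow\quad\Gamma\subset F.
\end{equation}
Indeed, a member of $|A|$ missing $\pi(y)$ pulls back to a divisor disjoint
from $F$. If $\Gamma\not\subset F$, then a general member through $\pi(y)$
pulls back to a divisor that contains $y$ but not $\Gamma$.

Each $V_\beta$ contains a $V_Y$-curve through $y$, and this curve lies in $F$.
By \eqref{eq:test} and (i), $D$ has degree zero on all $V$-curves, hence on all
components of cycles in $\ov V$. By Lemma~\ref{lem:chains} and
\eqref{eq:test}, every irreducible curve in $G\cap Y$ through $y$ lies in $F$.
So the general fibers of $\phi|_Y$ and of $\pi$ have the same dimension.
\end{proof}

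\section{Projective bundles that do not extend}

In this section we prove Theorem~\ref{thm:B}. Fix $m>r\ge1$ and $k\ge1$. Let
$X$ be the variety of classes $[x;u,a]$, where
$$
x\in\C^{m+1}\setminus\{0\},\qquad
(u,a)\in(\C^r\times\C^{k+1})\setminus\{0\},
$$
and $[x;u,a]=[\lambda x;\lambda\mu u,\mu a]$ for $\lambda,\mu\in\C^*$. It is a
$\P^{r+k}$-bundle over $\P^m$. Its Picard group is freely generated by line
bundles $\O(1,0)$ and $\O(0,1)$, and the coordinates of $x$, $u$ and $a$ are
sections of $\O(1,0)$, $\O(1,1)$ and $\O(0,1)$ respectively. Set
$$
Y=\{u=0\}\cong\P^m\times\P^k,\qquad E=\{a=0\}\cong\P^m\times\P^{r-1}.
$$
Then $N=\O(1,1)^{\oplus r}$ is ample, and $\Pic(X)\to\Pic(Y)$ is an
isomorphism.

Let $V$ be the set of morphisms $\P^1\to X$ of degree $1$ on $\O(1,0)$ and
degree $0$ on $\O(0,1)$. It is open and closed in $\Hom(\P^1,X)$. Its members
are embeddings, given by vectors $x$ and $u$ of linear forms and a constant
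vector $a$, such that $x$ and $(u,a)$ vanish nowhere. These data form an open
subset of a vector space, so $V$ is an irreducible family.

The $V$-curves contained in $Y$ are the lines in the fibers of the projection
$\pi\colon Y\to\P^k$. Thus $\pi$ is the quotient map of $V_Y$, and conditions
(i), (ii) and (b) hold.

\begin{thm}\label{thm:example}
The quotient $X\ratquot_V$ is a point, and $\pi$ does not extend to a morphism
$X\to\P^k$.
\end{thm}

\begin{proof}
A very general fiber $G$ of $\phi$ contains a point $[x;u,a]$ with $a\ne0$. For
any $x'$ not proportional to $x$ and any $u'$, the $V$-curve
$$
[s:t]\longmapsto[sx+tx';\,su+tu',\,a]
$$
joins this point to $[x';u',a]$. Hence $G$ contains
$[x';\tau^{-1}u',a]=[x';u',\tau a]$ for all such $x'$, $u'$ and all
$\tau\ne0$. Since $G$ is closed in $X$, letting $\tau\to0$ gives $E\subset G$.
So any two very general fibers meet, and the quotient is a point.

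An extension of $\pi$ would pull $\O_{\P^k}(1)$ back to $\O(0,1)$, because
$\Pic(X)\to\Pic(Y)$ is injective. But $\O(0,1)$ is not nef: it has degree $-1$
on the curve $[s:t]\mapsto[sx+tx';u,0]$, for any fixed $u\ne0$.
\end{proof}

\begin{rmk}
The smallest example, with $(m,r,k)=(2,1,1)$, is a familiar fourfold: a small
resolution of the projective cone over the Segre threefold $\P^2\times\P^1$.
A similar embedding of scrolls, with $m=r$ and $Y$ ample, is used in
\cite[Section~2]{dFL2} to show that the bound in Sommese's conjecture is sharp.
\end{rmk}

\begin{rmk}
The proof of \cite[Theorem~3.6(b)]{BdFL} relies on the assertion that two very
general $\RC_V$-equivalent points are joined by a chain of $V$-curves, with no
limit cycles. This fails in our example, where $[a]\in\P^k$ is constant along
such chains.

One could define a different quotient using only these chains. In the example
it is the map $X\setminus E\to\P^k$, which is not proper over any nonempty open
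set, so it lacks the property required in \cite[Theorem~2.13]{BdFL}. We neither
prove nor disprove case~(b) for such quotients. The argument of \cite{BdFL}
does not settle it either. That argument bounds the dimension of the image of
an evaluation map by the rank of its differential at a curve contained in $Y$,
and the rank at a special point can be smaller than the generic rank.
\end{rmk}

\section{Extension of nef divisors}\label{s:nef}

The goal of this section is the following theorem. By the previous section,
the ampleness of $Y$ cannot be replaced here by that of $N$.

\begin{thm}\label{thm:nef}
Let $Y\subset X$ be ample, and let $\pi\colon Y\to Z$ be a surjective morphism
to a projective variety with $\dim Y-\dim Z>r$. Let $L$ be a divisor on $X$ such
that $L|_Y\sim\pi^*A$, with $A$ very ample on $Z$. Then $L$ is nef.
\end{thm}

We use K\"uronya's asymptotic cohomological functions \cite{Kuronya}. For a
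$\Q$-divisor $D$ on $X$ they are
$$
\hh^b(D)=\limsup_{l\to\infty}\frac{h^b(X,lD)}{l^n/n!},
$$
where $l$ runs over the multiples of any positive integer clearing the
denominators of $D$; the choice of this integer does not matter. Fix a very
ample divisor $H$ on $X$. We rely on three known results.

\begin{itemize}
\item \emph{Ampleness criterion} \cite[Theorem~A]{dFKL}. If $D$ is not ample,
then there is a $b\ge1$ such that $\hh^b(D-tH)>0$ for all sufficiently small
rational $t>0$.
\item \emph{Pure resolutions} \cite[Theorem~3.2]{EFW}. For any integers
$d<d_0<\dots<d_n$ there is an exact sequence on $\P^n$
$$
0\to\O(-d_n)^{\oplus w_n}\to\dots\to\O(-d_0)^{\oplus w_0}
\to\O(-d)^{\oplus w}\to0
$$
with $w>0$. By the Herzog--K\"uhl formula \cite{HK},
$$
\frac{w_i}{w}=\prod_{j\ne i}\frac{d_j-d}{|d_j-d_i|}.
$$
\item \emph{Fujita vanishing} \cite[Theorem~1.4.35]{Laz}. Given a coherent sheaf
$\FF$ and an ample divisor $\xi$ on a projective variety, there is a $j_0$ such
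that $H^i(\FF(j\xi+Q))=0$ for all $i\ge1$, $j\ge j_0$ and nef divisors $Q$.
\end{itemize}

The theorem follows at once from the next two lemmas.

\begin{lem}\label{lem:estimate}
Under the hypotheses of Theorem~\ref{thm:nef}, there is a constant $C$ such that
\begin{equation}\label{eq:morse}
\hh^b(L-tH)\le C\,t^b\qquad\text{for all $b\ge1$ and all rational $t\in(0,1]$.}
\end{equation}
\end{lem}

\begin{proof}
Let $P=\P(N)$ be the bundle of one-dimensional quotients of $N$. It has
dimension $n-1$, and its tautological divisor $\xi$ is ample. We first show that
for every divisor $M$ on $X$ and every $b\ge r$,
\begin{equation}\label{eq:local}
h^b(X,M)\le\sum_{j\ge0}h^{b-r}(P,\,M+\det N+j\xi).
\end{equation}
Let $\I$ be the ideal of $Y$. Since $H^b(X\setminus Y,M)=0$, the space
$H^b(X,M)$ is a quotient of
$H^b_Y(X,M)=\varinjlim\Ext^b(\O_X/\I^j,\O_X(M))$. The sheaves $\O_X/\I^j$ are
filtered by the powers of $\I$, and
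$$
\Ext^b(\I^j/\I^{j+1},\O_X(M))=H^{b-r}\big(Y,\,S^jN\otimes\O_Y(M+\det N)\big).
$$
The dimension of this space is the $j$-th term of \eqref{eq:local}, which
proves the inequality.

Let $1\le s\le l$ be integers. We estimate $h^b(X,lL-sH)$, with constants
independent of $l$ and $s$. We use the standard bound
$h^i(W,\sum a_\nu D_\nu)=O\big((1+\sum|a_\nu|)^{\dim W}\big)$ for fixed divisors
$D_\nu$ on a projective scheme $W$. Take $j_0$ as in Fujita vanishing on $P$,
for the pull-backs of both $K_Y$ and $\det N$. Note that $L$ and $H$ are nef on
$P$.

\smallskip
\emph{The case $b\le r$.} Here $n-b-r\ge n-2r>\dim Z$. By Serre duality and
\eqref{eq:local},
$$
h^b(X,lL-sH)\le\sum_{j\ge0}h^{n-b-r}(P,\,K_Y+sH+j\xi-lL).
$$
Let $j\ge j_0$. Then $K_Y+sH+j\xi+eL$ has no higher cohomology for any $e\ge0$.
Taking $e\gg0$, we see that $\O_P(K_Y+sH+j\xi)$ has no higher direct images on
$Z$. So the $j$-th term is computed on $Z$, and it vanishes because
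$n-b-r>\dim Z$. The remaining $j_0$ terms are $O(l^{n-1})$. Hence
$\hh^b(L-tH)=0$.

\smallskip
\emph{The case $b>r$.} Apply \eqref{eq:local} to $M=lL-sH$. Choose an integer
$c>0$ such that $c\xi-H$ is nef on $P$. The terms with $j\ge j_0+cs$ are zero by
Fujita vanishing, so only $O(s)$ terms remain. Each of them is
$h^{b-r}(Y,\FF(lL))$, where $\FF=S^jN\otimes\O_Y(\det N-sH)$ and $j=O(s)$.

The system $|\pi^*A|$ is free. Fix, independently of $l$, $s$ and $j$, a chain
$Y=Y_0\supset Y_1\supset\cdots$ in which $Y_e$ is cut out by $e$ general members.
Thus $Y_e$ is empty or has dimension $n-r-e$. The sequences
$$
0\to\O_{Y_e}((p-1)L)\to\O_{Y_e}(pL)\to\O_{Y_{e+1}}(pL)\to0
$$
show that the numbers $v_e=\max_{0\le p\le l}h^{b-r}(Y_e,\FF(pL))$ satisfy
$v_e\le h^{b-r}(Y_e,\FF)+l\,v_{e+1}$. Therefore
$$
h^{b-r}(Y,\FF(lL))\le\sum_{e\ge0}l^e\,h^{b-r}(Y_e,\FF).
$$
The number $h^{b-r}(Y_e,\FF)$ is zero if $e>n-b$, for dimension reasons.
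Otherwise it is $O(s^{n-1-e})$, by the standard bound on $\P(N|_{Y_e})$. Summing
over $e$ and $j$ and using $s\le l$, we obtain
$$
h^b(X,lL-sH)=O(l^{n-b}s^b).
$$
Setting $s=tl$ gives \eqref{eq:morse}.
\end{proof}

\begin{lem}\label{lem:criterion}
Every divisor $L$ on $X$ that satisfies \eqref{eq:morse} is nef.
\end{lem}

\begin{proof}
Choose a finite morphism $X\to\P^n$ pulling $\O(1)$ back to $H$. Fix rational
numbers $\e>0$ and $0<\tau\le1/2$, and set $t_i=\tau^{2^{n-i}}$ for
$0\le i\le n$. For $l$ sufficiently divisible, take a pure resolution with
$d=-l\e$ and $d_i=lt_i$. It is an exact sequence of vector bundles, so it stays
exact when pulled back to $X$ and twisted by $lL$. Splitting it into short exact
sequences, we get
$$
w\,h^b\big(X,l(L+\e H)\big)\le\sum_{i=0}^nw_i\,h^{b+i}\big(X,l(L-t_iH)\big).
$$
For $j\ne i$ we have $|t_j-t_i|\ge\frac12\max\{t_i,t_j\}$. Moreover,
$\prod_{j>i}t_j=t_i/\tau$. Hence
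$$
\frac{w_i}{w}=\prod_{j\ne i}\frac{t_j+\e}{|t_j-t_i|}
\le(2+2\e)^n\,\frac{\tau}{t_i^{\,i+1}}.
$$
Letting $l\to\infty$ and using \eqref{eq:morse}, we find for every $b\ge1$ that
$$
\hh^b(L+\e H)\le C(2+2\e)^n\,\tau\sum_{i=0}^nt_i^{\,b-1}
\le C(n+1)(2+2\e)^n\,\tau.
$$
As $\tau$ is arbitrarily small, $\hh^b(L+\e H)=0$ for all $b\ge1$ and all
rational $\e>0$. By the ampleness criterion every such $L+\e H$ is ample, so $L$
is nef.
\end{proof}

\begin{rmk}
A nef divisor satisfies \eqref{eq:morse} by Demailly's algebraic Morse
inequalities (see \cite{Angelini}), and Lemma~\ref{lem:criterion} is a converse.
The idea of bounding cohomology by pairing it with pure resolutions is due to
Eisenbud and Schreyer \cite{ES}. The use of infinitesimal neighborhoods in
\eqref{eq:local} follows Hartshorne \cite[Chapter~III]{Hartshorne}.
\end{rmk}

\section{Uniruled fibrations on ample subvarieties}

We now prove Theorem~\ref{thm:C}. Two results of Lefschetz type are needed.

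\begin{itemize}
\item If $Y$ is ample and $\dim Y\ge3$, then $\Pic(X)\to\Pic(Y)$ has finite
cokernel \cite[Theorem~A]{dFL1}.
\item A closed subset of a projective variety $G$ is connected if its complement
has coherent cohomological dimension at most $\dim G-2$
\cite[Theorem~7.6]{Badescu}.
\end{itemize}

\begin{thm}\label{thm:extension}
Let $Y\subset X$ be ample, and let $\pi\colon Y\to Z$ be a surjective morphism
to a projective variety with $\dim Y-\dim Z>r$. Let $V$ be a nonempty family
satisfying {\rm(i)} and {\rm(ii)}, such that each $V_\beta$, $\beta\in B$,
contains a curve lying in a fiber of $\pi$. Then $\pi(G\cap Y)$ is a single
point for a very general fiber $G$ of $\phi$, and $\pi$ extends uniquely to a
morphism $X\to Z$.
\end{thm}

\begin{proof}
Recall from Proposition~\ref{prop:delta} that $\phi|_Y$ is dominant. We may
assume that $\dim Z\ge1$, so that $\dim Y\ge3$. Then there are a very ample
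divisor $A$ on $Z$ and a divisor $L$ on $X$ with $L|_Y\sim\pi^*A$. By (i), $L$
has degree zero on all $V$-curves. It is nef by Theorem~\ref{thm:nef}, so it has
degree zero on every component of every cycle in $\ov V$. Hence
Lemma~\ref{lem:chains} gives:
\begin{itemize}
\item[$(*)$] a closed subset of $Y$ contained in one $\RC_V$-equivalence class
has finite image in $Z$.
\end{itemize}

A very general fiber $G\cap Y$ of $\phi|_Y$ has dimension $\dim G-r$ and contains
a $V_Y$-curve. Thus $\dim G\ge r+1$. The variety $G\setminus Y$ is closed in
$X\setminus Y$, so its cohomological dimension is at most $r-1\le\dim G-2$.
Therefore $G\cap Y$ is connected, and $\pi(G\cap Y)$ is a point by $(*)$.

To extend $\pi$, fix $\beta\in B$ and consider
$$
R=\big\{(x,\pi(y))\ \big|\ \text{$x\in X$ and $y\in Y$ lie on a common cycle
in $\ov{V_\beta}$}\big\}\subset X\times Z.
$$
This set is closed, since $\ov{V_\beta}$ is projective. The projection $R\to X$
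is surjective by Lemma~\ref{lem:deform} and finite by $(*)$. Over a point of a
very general fiber $G$ it has the single point $\pi(G\cap Y)$. Hence exactly one
component of $R$ dominates $X$, and it is finite and birational over $X$. As $X$
is normal, this component is the graph of a morphism
$\widetilde\pi\colon X\to Z$. It agrees with $\pi$ on the sets $G\cap Y$, whose
union is dense in $Y$. So $\widetilde\pi|_Y=\pi$.

Any extension of $\pi$ contracts one $V_\beta$-curve, hence all of them. By
Lemma~\ref{lem:deform}, its value at a general point of $X$ is then determined
by $\pi$. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In (1), each $V_\beta$ contains a $V_Y$-curve through a very general point of
$Y$, and this curve lies in a fiber of $\pi$. So Theorem~\ref{thm:extension}
applies, and $\pi$ is constant on the very general fibers of
$\phi|_Y=\delta\circ\pi$. Thus the dominant map $\delta$ is generically
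injective, hence birational.

In (2), take a rational curve contracted by $\pi$ through a very general point
of $Y$. It is free in $Y$. By Lemma~\ref{lem:deform}, the component $V$ of
$\Hom_{\bir}(\P^1,X)$ containing it satisfies the hypotheses of
Theorem~\ref{thm:extension}.
\end{proof}

\end{document}
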